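\documentclass[leqno,11pt]{amsart}
\usepackage[margin=25truemm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\D{{\mathcal D}}
\def\E{{\mathcal E}}
\def\O{{\mathcal O}}
\def\S{{\mathcal S}}
\def\U{{\mathcal U}}
\def\X{{\mathcal X}}
\def\Br{{\rm Br}}
\def\ST{{\rm ST}}
\def\Tw{{\rm Tw}}
\def\coh{{\rm coh}}
\def\Ext{{\rm Ext}}
\def\FEC{{\rm FEC}}
\def\Hom{{\rm Hom}}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title[Counting full exceptional collections by the full twist]{Counting full exceptional collections for extended Dynkin quivers by the full twist}
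\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, case-free proof of the formula of Otani--Shiraishi--Takahashi for the number of full exceptional collections, modulo translations and spherical twists, on an orbifold projective line of positive orbifold Euler characteristic.
The change of slope under a braid, summed over all collections, is a homomorphism from the braid group to $\QQ$.
Comparing its values on the full twist and on one generator reduces the count to torsion sheaves, where it is Cayley's formula for trees.

In particular, we recover the equality between this number and the degree of the Lyashko--Looijenga map.
\end{abstract}
\maketitle

\section{Introduction}

Up to translations, the derived category of a Dynkin quiver with $\mu$ vertices, Weyl group $W$ and Coxeter number $h$ has $\mu!\,h^\mu/|W|$ full exceptional collections.
This is the degree of the Lyashko--Looijenga map of the corresponding simple singularity \cite{Lo}.
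Deligne \cite{De}, and in categorical terms Obaid--Nauman--Shammakh--Fakieh--Ringel \cite{ONSFR}, found the number by solving a recursion type by type.
Case-free proofs came later, from Michel \cite{Mi} and Chapuy--Douvropoulos \cite{CD}.

Otani--Shiraishi--Takahashi \cite{OST} discovered the affine counterpart.
Let $\PP^1_A$ be the orbifold projective line attached to a triple $A=(a_1,a_2,a_3)$ of positive integers, and put
\[
\mu_A\coloneqq a_1+a_2+a_3-1,\qquad \chi_A\coloneqq\frac1{a_1}+\frac1{a_2}+\frac1{a_3}-1 .
\]
Assume $\chi_A>0$. The categories $\D^b(\PP^1_A)$ so obtained are the derived categories of acyclic extended Dynkin quivers \cite{GL}.
Let $e(\D^b(\PP^1_A))$ be the number of full exceptional collections modulo spherical twists and translations of the individual objects.
Our aim is a simpler proof of their main theorem \cite[Theorems 1.2 and 4.10]{OST}.

\begin{thm}[Theorem \ref{thm:main}, Corollary \ref{cor:LL}]\label{thm:intro main}
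If $\chi_A>0$, then
\[
e(\D^b(\PP^1_A))=\frac{\mu_A!}{a_1!\,a_2!\,a_3!\,\chi_A}\,a_1^{a_1}a_2^{a_2}a_3^{a_3}.
\]
Hence $e(\D^b(\PP^1_A))$ is the degree of the Lyashko--Looijenga map of the Frobenius manifold of $\PP^1_A$.
\end{thm}

The proof in \cite{OST}, the only one for all $A$ that we know of, derives a recursion of Deligne type from the Auslander--Reiten quiver and the perpendicular categories of exceptional objects.
It inserts the numbers for all Dynkin quivers and solves the recursion in five cases: $(1,p,q)$ and $(2,2,r)$ by two identities of Hurwitz, and $(2,3,3)$, $(2,3,4)$, $(2,3,5)$ by tables.

We replace these steps by one identity.
Let $e_0(\D^b(\PP^1_A))$ count, modulo the same operations, those full exceptional collections $(E_1,\dots,E_{\mu_A})$ in which $E_3,\dots,E_{\mu_A}$ have rank zero.

\begin{thm}[Theorem \ref{thm:twist}]\label{thm:intro twist}
If $\chi_A>0$, then
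\[
\chi_A\cdot e(\D^b(\PP^1_A))=\mu_A(\mu_A-1)\cdot e_0(\D^b(\PP^1_A)).
\]
\end{thm}

The reason is as follows.
The full twist in the braid group acts as the inverse Serre functor, so it raises the slope of every collection by $\chi_A$.
It is also a product of $\mu_A(\mu_A-1)$ conjugates of the first generator.
That generator raises the slope by $1$ on the collections counted by $e_0$, and moves all others in finite cycles.

The number $e_0$ is a shuffle product of contributions from the three orbifold points, each given by Cayley's formula.
Thus the count needs only mutations, the basic properties of sheaves on $\PP^1_A$, and Cayley's formula.
The list of triples with $\chi_A>0$, the classification of vector bundles and the Dynkin formula play no role.
The recursion \cite[Theorem 1.1]{OST} is neither used nor reproved.
For the value of the degree of the Lyashko--Looijenga map we quote Dubrovin--Zhang \cite{DZ}, as \cite{OST} does.

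Theorem \ref{thm:intro twist} and its proof appear to be new, while the auxiliary facts are known.
The relation between the full twist and the Serre functor belongs to Bondal's theory of helices \cite{Bo}.
The homomorphism of Section \ref{sec:proof1} is a form of the transfer of group theory.
Exceptional collections at one orbifold point were counted by Igusa--Sen \cite[Theorem B]{IS} using chord diagrams; we include a short proof.
For finite reflection groups, Ripoll \cite{Ri} related the rank two factors of a Coxeter element to the components of the Lyashko--Looijenga discriminant, which is close in spirit to our study of the first generator.
Product formulas of a similar shape for reflection factorizations are due to Douvropoulos--Lewis--Morales \cite{DLM}.
The case $\chi_A=0$ is treated by Takahashi--Zhang \cite{TZ}, with Theorem \ref{thm:intro main} as an input.

\bigskip
\noindent
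{\bf Notation.}
Categories are $\CC$-linear, and objects are considered up to isomorphism.
We put $\Hom^\bullet(E,F)\coloneqq\bigoplus_p\Hom(E,F[p])[-p]$.
The class of $E$ in the Grothendieck group $K_0$ is $[E]$, and $\langle E,F\rangle\coloneqq\sum_p(-1)^p\dim\Hom(E,F[p])$ is the Euler form.

\section{Preliminaries}

Let $\D$ be a triangulated category with a Serre functor $\S$, in which all spaces $\Hom^\bullet(E,F)$ are finite dimensional.

\begin{defn}
An object $E$ is {\em exceptional} if $\Hom^\bullet(E,E)=\CC$.
A sequence $(E_1,\dots,E_n)$ of such objects is an {\em exceptional collection} if $\Hom^\bullet(E_j,E_i)=0$ for $j>i$.
It is {\em full} if it generates $\D$ as a triangulated category.
\end{defn}

The matrix $(\langle E_i,E_j\rangle)$ of an exceptional collection is unitriangular.
So the classes $[E_i]$ are linearly independent, and they form a basis of $K_0(\D)$ if the collection is full.
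Let $\FEC(\D)$ be the set of full exceptional collections, and let $\mu$ be their common length.
The group $\ZZ^\mu$ acts on it by translating the objects separately.

The braid group $\Br_\mu$ has generators $b_1,\dots,b_{\mu-1}$ and relations $b_ib_{i+1}b_i=b_{i+1}b_ib_{i+1}$ and $b_ib_j=b_jb_i$ for $|i-j|\ge2$.

\begin{prop}[{\cite{Bo}, \cite[Proposition 2.1]{BP}}]\label{prop:braid}
There is an action of $\Br_\mu$ on $\FEC(\D)/\ZZ^\mu$, commuting with autoequivalences, in which $b_i$ replaces the pair $(E_i,E_{i+1})$ by $(E_{i+1},R)$.
Here $R$ is defined by the exact triangle
\[
R\longrightarrow E_i\longrightarrow\Hom^\bullet(E_i,E_{i+1})^*\otimes E_{i+1}.
\]
In particular, $[R]=[E_i]-\langle E_i,E_{i+1}\rangle[E_{i+1}]$.
\qed
\end{prop}

\begin{prop}[{cf.~\cite{Bo}}]\label{prop:helix}
The full twist $\theta\coloneqq(b_{\mu-1}\cdots b_1)^\mu$ acts on $\FEC(\D)/\ZZ^\mu$ as $\S^{-1}$.
\end{prop}
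\begin{proof}
The braid $b_{\mu-1}\cdots b_1$ takes $(E_1,\dots,E_\mu)$ to a full exceptional collection $(E_2,\dots,E_\mu,E')$.
Hence an object $Y$ with $\Hom^\bullet(Y,E_j)=0$ for all $j\ge2$ is a direct sum of translates of $E'$.
The exceptional object $\S^{-1}E_1$ has this property, because $\Hom^\bullet(\S^{-1}E_1,E_j)\cong\Hom^\bullet(E_j,E_1)^*=0$.
So $E'$ is a translate of $\S^{-1}E_1$. Now repeat $\mu$ times.
\end{proof}

\section{Orbifold projective lines}

From now on $\chi_A>0$, $\D\coloneqq\D^b(\PP^1_A)=\D^b\coh(\PP^1_A)$ and $\mu\coloneqq\mu_A$.

\subsection{Coherent sheaves}
The line $\PP^1_A$ has three marked points $\lambda_1,\lambda_2,\lambda_3$ of orders $a_1,a_2,a_3$, where order $1$ is allowed.
Its Picard group is generated by $\vec x_1,\vec x_2,\vec x_3$ subject to $a_1\vec x_1=a_2\vec x_2=a_3\vec x_3\eqqcolon\vec c$.
Put $\vec\omega\coloneqq\vec c-\vec x_1-\vec x_2-\vec x_3$ and $E(\vec l\,)\coloneqq E\otimes\O(\vec l\,)$.
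We normalize degrees by $\deg\vec x_i=1/a_i$, so that
\[
\deg\vec c=1,\qquad\deg\vec\omega=-\chi_A .
\]
Sheaves of finite length are called {\em torsion sheaves}. We use the following foundational facts.

\begin{prop}[{\cite[Sections 1, 2 and 4.1]{GL}}]\label{prop:GL}
\leavevmode
\begin{enumerate}
\item The category $\coh(\PP^1_A)$ is hereditary, and $\S E=E(\vec\omega)[1]$.
An indecomposable object of $\D$ is a translate of a vector bundle or of a torsion sheaf.
\item Rank and degree are linear forms on $K_0(\D)$, and $\deg E(\vec l\,)=\deg E+\rk E\cdot\deg\vec l$.
A nonzero sheaf either has positive rank, or is a torsion sheaf, of rank zero and positive degree.
\item The $\mu$ line bundles $\O(j\vec x_i)$, $0\le j\le a_i$, ordered by degree, form a full exceptional collection.
\item The torsion sheaves form a direct sum of uniserial categories $\U_\lambda$, $\lambda\in\PP^1$, with no morphisms or extensions between different summands.
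An indecomposable torsion sheaf is determined by its socle and its length.
For $\lambda\ne\lambda_1,\lambda_2,\lambda_3$, the category $\U_\lambda$ has one simple object, the cokernel of a map $\O\to\O(\vec c)$.
The simple objects of $\U_{\lambda_i}$ are
\[
S_{i,j}\coloneqq\O((j+1)\vec x_i)/\O(j\vec x_i),\qquad j\in\ZZ/a_i\ZZ .
\]
Twisting by $\vec x_i$ takes $S_{i,j}$ to $S_{i,j+1}$ and fixes the simple sheaves at other points.
\item Among $\O$ and the $S_{i,j}$, the nonzero spaces of morphisms and extensions are the endomorphism spaces, $\Hom(\O,S_{i,-1})$, $\Ext^1(S_{i,0},\O)$ and $\Ext^1(S_{i,j},S_{i,j-1})$. Each has dimension one.
\qed
\end{enumerate}
\end{prop}

By (4), twisting by $\vec c$ fixes every torsion sheaf.

\subsection{Grothendieck group}
Put $\delta\coloneqq[\O(\vec c)]-[\O]$, which equals $\sum_j[S_{i,j}]$ for each $i$.
By (3), the classes $[\O]$, $\delta$ and $[S_{i,j}]$ with $0\le j\le a_i-2$ form a basis of $K_0(\D)$.
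Checking on $\O$ and the $S_{i,j}$ gives
\begin{equation}\label{eq:delta}
[E(\vec c)]=[E]+(\rk E)\,\delta,\qquad\langle E,\delta\rangle=\rk E=-\langle\delta,E\rangle .
\end{equation}
Therefore the quadratic form $q(x)\coloneqq\langle x,x\rangle$ descends to the lattice $K_0(\D)/\ZZ\delta$.
The next two lemmas are well known. The second goes back to H\"ubner, see \cite{Me}.

\begin{lem}\label{lem:positive}
The form $q$ is positive definite on $K_0(\D)/\ZZ\delta$.
\end{lem}
\begin{proof}
Let $x=r[\O]+\sum_i\sum_{j=1}^{a_i-1}n_{i,j}[S_{i,j-1}]$, and put $n_{i,0}\coloneqq r$ and $n_{i,a_i}\coloneqq0$.
By Proposition \ref{prop:GL}\,(5),
\[
q(x)=r^2+\sum_{i=1}^3\sum_{j=1}^{a_i-1}(n_{i,j}^2-n_{i,j-1}n_{i,j})
=\frac{\chi_A}2r^2+\frac12\sum_{i=1}^3\sum_{j=1}^{a_i}\Big(n_{i,j-1}-n_{i,j}-\frac r{a_i}\Big)^2 .
\]
Since $\chi_A>0$, this is positive unless $r$ and all $n_{i,j}$ vanish.
\end{proof}

\begin{lem}\label{lem:class}
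Two exceptional objects whose classes agree up to sign are translates of each other.
\end{lem}
\begin{proof}
We may assume that both are sheaves, say $E$ and $F$.
A nonzero sheaf has nonzero class by Proposition \ref{prop:GL}\,(2). Applied to $E\oplus F$, this excludes $[E]=-[F]$, so $[E]=[F]$.
Then $\langle E,F\rangle=1$, and there is a nonzero map $f\colon E\to F$. Let $G$ be its image.
By heredity, $\Ext^1(E,G)$ is a quotient of $\Ext^1(E,E)=0$, so $\langle F,G\rangle=\langle E,G\rangle>0$.
This gives a nonzero map $F\to G\subset F$, which must be a scalar. Thus $f$ is surjective.
Its kernel has class zero, and so vanishes.
\end{proof}

\section{The number of full exceptional collections}

\begin{defn}[{\cite{ST}, \cite[Section 4.2]{OST}}]
An object $S\in\D$ is {\em spherical} if $\S S\cong S[1]$ and $\Hom^\bullet(S,S)\cong\CC\oplus\CC[-1]$.
Its {\em spherical twist} is the autoequivalence $\Tw_S$ sending $E$ to the cone of $\Hom^\bullet(S,E)\otimes S\to E$.
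With $\ST(\D)$ the group generated by these twists, set
\[
\X\coloneqq\FEC(\D)/\ZZ^\mu,\qquad e(\D)\coloneqq|\X/\ST(\D)| .
\]
\end{defn}

An element of $\X$ has a unique representative $\E=(E_1,\dots,E_\mu)$ consisting of sheaves, and we always use this one.
The Picard group acts on $\X$ by $\E(\vec l\,)\coloneqq(E_1(\vec l\,),\dots,E_\mu(\vec l\,))$.
The group $\ST(\D)$ is determined in \cite{OST}. We need only its orbits, which can be read off in $K_0(\D)$.

\begin{prop}\label{prop:ST}
Spherical objects exist, and every spherical twist acts on $\X$ by $\E\mapsto\E(\vec c)$.
Hence $e(\D)=|\X/\ZZ\vec c\,|$.
\end{prop}
\begin{proof}
The simple sheaf at an unmarked point is spherical by Serre duality.
Conversely, let $S$ be spherical. It is indecomposable, so we may assume it is a sheaf.
As $S(\vec\omega)\cong S$ and $\deg\vec\omega\ne0$, it lies in some $\U_\lambda$.
Its socle is fixed by $\vec\omega$, so $\U_\lambda$ has only one simple object.
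The top of $S$ is then isomorphic to its socle, and $\Hom(S,S)=\CC$ forces $S$ to be simple.
Thus $[S]=\delta$, and $[\Tw_SE]=[E]-\langle\delta,E\rangle\delta=[E(\vec c)]$ by \eqref{eq:delta}.
Now apply Lemma \ref{lem:class}.
\end{proof}

Let $\X_0\subset\X$ be the set of those $\E$ for which $E_3,\dots,E_\mu$ are torsion sheaves, and put $e_0(\D)\coloneqq|\X_0/\ZZ\vec c\,|$.

\begin{thm}\label{thm:twist}
The number $e(\D)$ is finite, and $\chi_A\cdot e(\D)=\mu(\mu-1)\cdot e_0(\D)$.
\end{thm}

\begin{thm}\label{thm:main}
We have
\[
e_0(\D)=(\mu-2)!\prod_{i=1}^3\frac{a_i^{a_i}}{a_i!},\qquad
e(\D)=\frac{\mu!}{\chi_A}\prod_{i=1}^3\frac{a_i^{a_i}}{a_i!}.
\]
\end{thm}

These are proved in Sections \ref{sec:proof1} and \ref{sec:proof2}, respectively.

\section{Proof of Theorem \ref{thm:twist}}\label{sec:proof1}

Since the classes of $\E\in\X$ span $K_0(\D)$, some member of $\E$ has positive rank.

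\begin{lem}\label{lem:finite}
The set $\X/\ZZ\vec c$ is finite.
\end{lem}
\begin{proof}
We have $q([E_j])=1$, so by Lemma \ref{lem:positive} there are finitely many possibilities for the residues of $[E_1],\dots,[E_\mu]$ modulo $\delta$.
Fix these residues, and an index $k$ with $r\coloneqq\rk E_k>0$.
Twisting by $\vec c$ adds $r\delta$ to $[E_k]$, which leaves at most $r$ possibilities for $[E_k]$ up to twist.
For $j\ne k$, a prescribed one of $\langle E_j,E_k\rangle$ and $\langle E_k,E_j\rangle$ must vanish, and adding $n\delta$ to $[E_j]$ changes it by $\pm nr$.
So $[E_k]$ determines all $[E_j]$, and these determine $\E$ by Lemma \ref{lem:class}.
\end{proof}

By unitriangularity, every $\E\in\X$ satisfies
\begin{equation}\label{eq:lattice}
\Lambda\coloneqq\ZZ[E_1]+\ZZ[E_2]=\{z\in K_0(\D)\mid\langle E_j,z\rangle=0\text{ for all }j\ge3\}.
\end{equation}
As $\langle E_j,\delta\rangle=\rk E_j$, we have $\E\in\X_0$ if and only if $\delta\in\Lambda$.

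\begin{lem}\label{lem:generator}
If $\E\notin\X_0$, then $b_1^6\E=\E$.
If $\E\in\X_0$, then $\rk E_1=1$, $E_2\cong E_1(\vec c)$ and $b_1\E=\E(\vec c)$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:class} we may compute with classes up to sign.
Put $x\coloneqq[E_1]$ and $y\coloneqq\pm[E_2]$, with the sign chosen so that $m\coloneqq\langle x,y\rangle\ge0$.
Then $b_1$ acts by
\[
(x,y)\longmapsto(y,my-x),
\]
and the new pair again has $\langle y,my-x\rangle=m$.
Lemma \ref{lem:positive} gives $2-m=q(y-x)\ge0$.

If $m=0$ or $m=1$, then two or three steps, respectively, lead to $(-x,-y)$. Hence $b_1^6\E=\E$.
Moreover $q$ is positive definite on $\Lambda$, so $\delta\notin\Lambda$ and $\E\notin\X_0$.

If $m=2$, then $y=x+n\delta$ for an integer $n$, by Lemma \ref{lem:positive}.
From $0=\langle y,x\rangle=1-n\rk E_1$ we get $n=\rk E_1=1$.
So $\delta\in\Lambda$, $\E\in\X_0$ and $E_2\cong E_1(\vec c)$.
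Now $b_1$ sends $(x,y)$ to $(x+\delta,y+\delta)$ and fixes the torsion sheaves $E_3,\dots,E_\mu$, exactly as twisting by $\vec c$ does.
\end{proof}

Define the {\em slope} of $\E\in\X$ by
\[
s(\E)\coloneqq\frac{\deg E_1+\dots+\deg E_\mu}{\rk E_1+\dots+\rk E_\mu},
\qquad\text{so that}\qquad s(\E(\vec l\,))=s(\E)+\deg\vec l .
\]
A braid $b$ commutes with twisting. Hence $s(b\E)-s(\E)$ depends only on the image of $\E$ in the finite set $\X/\ZZ\vec c$, and we may define
\[
\Phi\colon\Br_\mu\longrightarrow\QQ,\qquad
\Phi(b)\coloneqq\sum_{\E\in\X/\ZZ\vec c}\big(s(b\E)-s(\E)\big).
\]
This is a homomorphism, because
\[
s(bb'\E)-s(\E)=\big(s(bb'\E)-s(b'\E)\big)+\big(s(b'\E)-s(\E)\big)
\]
and $b'$ permutes $\X/\ZZ\vec c$.
The braid relations then give $\Phi(b_1)=\dots=\Phi(b_{\mu-1})$, so
\begin{equation}\label{eq:transfer}
\Phi(\theta)=\mu(\mu-1)\,\Phi(b_1).
\end{equation}
By Proposition \ref{prop:helix}, $\theta\E=\E(-\vec\omega)$ for every $\E$, whence $\Phi(\theta)=\chi_A\cdot e(\D)$.
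By Lemma \ref{lem:generator}, $s(b_1^6\E)-s(\E)$ equals $6$ on $\X_0$ and $0$ elsewhere, whence $\Phi(b_1)=\frac16\Phi(b_1^6)=e_0(\D)$.
Substituting these two values into \eqref{eq:transfer} proves the theorem.
\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof2}

\subsection{One orbifold point}
A torsion sheaf at an unmarked point has class in $\ZZ\delta$, so it is not exceptional.
Fix $i$ and write $a=a_i$.
The indecomposable objects of $\U_{\lambda_i}$ are
\[
M(k,l)\coloneqq\O(l\vec x_i)/\O(k\vec x_i),\qquad k<l,
\]
where $(k,l)\in\ZZ^2$ is taken modulo $(a,a)$.
The composition factors of $M(k,l)$ are $S_{i,k},\dots,S_{i,l-1}$ from socle to top, and $M(k,l)(\vec\omega)\cong M(k-1,l-1)$.
The image of a map is a quotient of its source and a subsheaf of its target. Together with Serre duality, this gives
\begin{equation}\label{eq:tube}
\begin{aligned}
\Hom(M(k,l),M(k',l'))\ne0&\iff k\le k'<l\le l',\\
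\Ext^1(M(k,l),M(k',l'))\ne0&\iff k'<k\le l'<l,
\end{aligned}
\end{equation}
where the inequalities are to hold for some representative of $(k',l')$.
In particular, $M(k,l)$ has self-extensions if and only if $l-k\ge a$.
Otherwise its composition factors are distinct, and it is exceptional.

An {\em arc} in a finite cyclically ordered set is a half-open interval $J=[k,l)$ with distinct {\em endpoints} $k$ and $l$. We put $\bar J\coloneqq J\cup\{l\}$.
The exceptional sheaves in $\U_{\lambda_i}$ are thus indexed by the arcs $J$ in $\ZZ/a\ZZ$, and we denote them by $M_J$.
For two arcs, write $J\prec I$ if
\[
(\alpha)\ \text{ no endpoint of $J$ lies in $I$,}\qquad\text{or}\qquad(\beta)\ \ \bar J\subset I .
\]
The two conditions in \eqref{eq:tube} together say that some representative of $(k',l')$ has exactly one entry in $[k,l)$.
Hence $\Hom^\bullet(M_I,M_J)=0$ if and only if $J\prec I$.
Accordingly, call a sequence of arcs $(I_1,\dots,I_n)$ {\em exceptional} if $I_u\prec I_v$ whenever $u<v$.

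The number in the next lemma is that of \cite[Theorem B]{IS}. We obtain it by the usual removal of the last object, as in \cite{ONSFR}.

\begin{lem}\label{lem:tube}
In a cyclically ordered set $C$ with $a$ points, an exceptional sequence of arcs has length at most $a-1$.
There are $a^{a-1}$ sequences of length $a-1$, and the union of the arcs in each of them omits exactly one point of $C$.
\end{lem}
\begin{proof}
We use induction on $a$. For $a=1$ there is only the empty sequence.
Let $a\ge2$, fix the last arc $I$, and put $d\coloneqq|I|$.
Give $I$ and $C\setminus I$ the induced cyclic orders.
By keeping endpoints, identify the arcs $J\prec I$ of type $(\alpha)$ with the arcs in $C\setminus I$, and those of type $(\beta)$ with the arcs in $I$ that omit the last point of $I$.
These identifications preserve $\prec$, which depends only on the cyclic positions of the endpoints.

Let $J$ be of type $(\alpha)$ and $J'$ of type $(\beta)$.
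Then $J\prec J'$ because $J'\subset I$. Also $J'\prec J$, because $J$ either contains $I$ or is disjoint from it.
So the arcs preceding $I$ form an arbitrary shuffle of an exceptional sequence in $C\setminus I$ and an exceptional sequence in $I$ that omits the last point.
The total length is thus at most $(a-d-1)+(d-1)+1=a-1$.
If equality holds, the only omitted point of $C$ is the one omitted by the sequence in $C\setminus I$.

Let $f(a)$ be the number of sequences of length $a-1$ omitting a given point. By rotational symmetry there are $af(a)$ sequences in all.
Since $C$ has $a$ arcs of each size $d$, the description above gives
\[
f(1)=1,\qquad f(a)=\sum_{d=1}^{a-1}\binom{a-2}{d-1}f(d)\cdot(a-d)f(a-d).
\]
The number of trees on $\{1,\dots,a\}$ satisfies the same recursion.
Indeed, delete the first edge of the path from $1$ to $2$, and let $d$ be the size of the component of $1$; there are $a-d$ choices for the other end of the deleted edge.
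Cayley's formula \cite{Ca} now gives $f(a)=a^{a-2}$.
\end{proof}

\subsection{Three orbifold points}
Let $T$ be the set of exceptional collections consisting of $\mu-2=\sum_i(a_i-1)$ torsion sheaves.
By Lemma \ref{lem:tube}, such a collection has exactly $a_i-1$ members at $\lambda_i$.
Sheaves at different points are orthogonal and can be shuffled freely, so
\begin{equation}\label{eq:T}
|T|=(\mu-2)!\prod_{i=1}^3\frac{a_i^{a_i-1}}{(a_i-1)!}=(\mu-2)!\prod_{i=1}^3\frac{a_i^{a_i}}{a_i!}.
\end{equation}

\begin{lem}\label{lem:completion}
The map $\X_0/\ZZ\vec c\to T$, $\E\mapsto(E_3,\dots,E_\mu)$, is bijective.
\end{lem}
\begin{proof}
By \eqref{eq:lattice} and Lemma \ref{lem:generator}, the image of $\E$ determines the lattice $\Lambda=\ZZ[E_1]+\ZZ\delta$.
Its elements of rank one are the classes $[E_1(n\vec c)]$, $n\in\ZZ$.
Since $E_2\cong E_1(\vec c)$, injectivity follows from Lemma \ref{lem:class}.

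Now let $(E_3,\dots,E_\mu)\in T$.
By Lemma \ref{lem:tube}, for each $i$ one of the $S_{i,j}$ is not a composition factor of any member.
After twisting by a line bundle, we may assume that it is $S_{i,0}$ for every $i$.
Proposition \ref{prop:GL}\,(5) gives $\Hom^\bullet(E_j,\O)=0$, and twisting gives $\Hom^\bullet(E_j,\O(\vec c))=0$.
Hence $(\O,\O(\vec c),E_3,\dots,E_\mu)$ is an exceptional collection.

It remains to see that it is full.
Its $a_i-1$ members at $\lambda_i$ have the form $\O(l\vec x_i)/\O(k\vec x_i)$ with $1\le k<l\le a_i$.
Their classes are linearly independent, so the edges $\{k,l\}$ contain no cycle, and therefore form a tree on $\{1,\dots,a_i\}$.
Starting from $\O(a_i\vec x_i)=\O(\vec c)$ and moving along this tree, we find that the collection generates every $\O(k\vec x_i)$ with $1\le k\le a_i$.
So it is full by Proposition \ref{prop:GL}\,(3).
\end{proof}

Thus $e_0(\D)=|T|$ is given by \eqref{eq:T}. By Theorem \ref{thm:twist}, multiplying it by $\mu(\mu-1)/\chi_A$ gives $e(\D)$.
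\qed

\begin{rem}
For $A=(2,3,5)$ we have $\mu=9$, $\chi_A=1/30$ and $|T|=105\cdot2\cdot3^2\cdot5^4=1181250$.
So $e(\D)=30\cdot72\cdot1181250=2551500000$, in agreement with \cite{OST}.
\end{rem}

\section{Lyashko--Looijenga map}

The orbifold Gromov--Witten theory of $\PP^1_A$ makes $M_{\PP^1_A}=\CC^{\mu-1}\times\CC^*$ a Frobenius manifold.
Its {\em Lyashko--Looijenga map} $LL\colon M_{\PP^1_A}\to\CC^\mu$ records the coefficients of the characteristic polynomial of multiplication by the Euler vector field.
By Milanov--Tseng \cite{MT} and Rossi \cite{Ro}, $M_{\PP^1_A}$ is the Frobenius manifold of an extended affine Weyl group constructed in \cite{DZ}.
The components of $LL$ are weighted homogeneous polynomials of weights $1,\dots,\mu$, in coordinates of weights $1$, $\chi_A$ and $j/a_i$ with $1\le j\le a_i-1$.
Dubrovin--Zhang computed its degree from these weights.

\begin{prop}[{\cite[Section 3]{DZ}}]
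If $\chi_A>0$, then
\[
\deg LL=\frac{\mu!}{\chi_A\prod_{i=1}^3\prod_{j=1}^{a_i-1}(j/a_i)} .
\]
\qed
\end{prop}

Since $\prod_{j=1}^{a-1}(j/a)=a!/a^a$, comparison with Theorem \ref{thm:main} completes the proof of Theorem \ref{thm:intro main}.

\begin{cor}\label{cor:LL}
If $\chi_A>0$, then $e(\D^b(\PP^1_A))=\deg LL$.
\qed
\end{cor}

\end{document}
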